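\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lem}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

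\title[Uniqueness for fluid-plate interactions]{Uniqueness of weak solutions for an elastic plate interacting with the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a viscous incompressible fluid in a container whose moving lid is a clamped elastic plate, with or without damping. In two dimensions we prove that weak solutions with finite energy data are unique as long as the plate does not touch the bottom. Neither solution is assumed to have any additional regularity. In three dimensions, for an initial velocity in $H^1$ and an initial deformation in $H^{5/2}$, we prove weak-strong uniqueness as soon as one velocity lies in $L^r(L^s)$ with $2/r+3/s<1$. Nothing is assumed about the derivatives of this velocity or about the slope of the plate. H\"older continuity of the slope is shown to follow from the condition on the velocity.
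\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid fills a container that is closed by a thin elastic plate. The fluid obeys the Navier--Stokes equations. The plate obeys a linear fourth order equation, which need not contain any damping, and its position determines the fluid domain. Weak solutions of finite energy are known to exist for such systems \cite{CDEG,Gra,CGH,MS}. This paper is about their uniqueness.

In a fixed domain, weak solutions are unique in 2D by the theorem of Lions and Prodi \cite{LP}. In 3D a solution in $L^r(L^s)$, $2/r+3/s\le1$, $s>3$, is unique among those that satisfy the energy inequality \cite{Pro,Ser}. For the fluid-plate system, Schwarzacher and Sroczinski \cite{SS} proved weak-strong uniqueness under stronger hypotheses. In 3D they require $v\in L^r(W^{1,s})$ with $r>2$, $s>3$. In both dimensions they require that $\partial_tv$ is square integrable in time with values in the dual of a full Sobolev space, rather than of its solenoidal subspace. This is in effect a hypothesis on the pressure, and it is not known for weak solutions even in 2D.

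Our first result removes this hypothesis: \emph{in 2D all weak solutions are unique} (Theorem~\ref{thm:2d}). Our second result replaces both hypotheses in 3D by \emph{Serrin's condition $2/r+3/s<1$}, for moderately regular initial data (Theorem~\ref{thm:3d}).

The closest later result in 3D is due to Breit, Mensah, Schwarzacher and Su \cite{BMSS}. They obtain regularity and uniqueness for $2/r+3/s\le 1$, for a periodic \emph{damped} plate or shell, under the further assumption $\eta\in L^\infty(C^1)$. Without damping, the same authors recently constructed strong solutions for short times \cite{BMSS2}. In 2D, strong solutions for large times were found in \cite{GH} with damping and in \cite{SSu,BMSS2,Liu} without it; Liu \cite{Liu} also excludes contact. These results need at least an initial velocity in $H^1$ and a deformation in $H^3$, so they do not decide uniqueness in the energy class. An earlier 2D stability result, for different boundary conditions, is \cite{GGP}; its treatment of the time derivative is questioned in \cite{SS}. To our knowledge, uniqueness in the energy class with a moving no-slip interface was known for rigid bodies \cite{GS}, but not for plates.

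\subsection{Formulation of the problem}
Let $d\in\{2,3\}$ and let $\omega\subset\R^{d-1}$ be a bounded Lipschitz domain. The fluid domain and the fixed part of its boundary are
\[
\Omega_{\eta(t)}=\{(x,y):x\in\omega,\ 0<y<\eta(t,x)\},\qquad B_c=(\omega\times\{0\})\cup(\partial\omega\times[0,1]).
\]
With the stress $\mathbb S=\nabla v+\nabla v^T-p\mathbb I$ and constants $\beta,\gamma\ge0$, the system is
\begin{equation}\label{fsi}
\begin{aligned}
\partial_tv+(v\cdot\nabla)v&=\di\mathbb S+f,\quad \di v=0&&\text{in }\Omega_\eta,\\
\partial_t^2\eta+\Delta^2\eta-\beta\Delta\eta-\gamma\Delta\partial_t\eta&=g-e_d\cdot\mathbb S|_{y=\eta}(-\nabla\eta,1)&&\text{in }\omega,\\
v|_{y=\eta}=(0,\partial_t\eta),\quad v|_{B_c}&=0,\quad \eta|_{\partial\omega}=1,\quad\nabla\eta|_{\partial\omega}=0,
\end{aligned}
\end{equation}
with $(v,\eta,\partial_t\eta)(0)=(v_0,\eta_0,\eta^*)$. The remaining physical constants have been set to one; only their positivity matters. We always assume that $\eta_0-1\in H^2_0(\omega)$, $\eta^*\in L^2(\omega)$, $v_0\in L^2(\Omega_{\eta_0})$ and
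\begin{equation}\label{forces}
g\in L^2((0,T)\times\omega),\qquad f,\ \partial_yf\in L^2((0,T)\times\omega\times\R).
\end{equation}
We write $e(\eta,\xi)=\int_\omega\Delta\eta\,\Delta\xi+\beta\nabla\eta\cdot\nabla\xi$.

\begin{Definition}\label{def}
A pair $(v,\eta)$ is a \emph{weak solution} on $[0,T]$ if the following holds.
\begin{enumerate}
\item $\eta-1\in L^\infty(H^2_0(\omega))\cap W^{1,\infty}(L^2(\omega))$, $\gamma\partial_t\eta\in L^2(H^1_0(\omega))$, $\eta(0)=\eta_0$ and $\min\eta>0$.
\item $v\in L^\infty(L^2(\Omega_\eta))\cap L^2(H^1(\Omega_\eta))$ is solenoidal and has the boundary values in \eqref{fsi}.
\item We have
\begin{multline*}
\int_0^T\!\!\int_{\Omega_\eta}-v\cdot\partial_t\psi+(\nabla v-v\otimes v):\nabla\psi-f\cdot\psi
+\int_0^T\!\!\int_\omega-\partial_t\eta\,\partial_t\xi+\gamma\nabla\partial_t\eta\cdot\nabla\xi-g\xi\\
+\int_0^Te(\eta,\xi)=\int_{\Omega_{\eta_0}}v_0\cdot\psi(0)+\int_\omega\eta^*\xi(0)
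\end{multline*}
for all $\xi\in C_c^\infty([0,T)\times\omega)$ and all smooth solenoidal $\psi$ that vanish near $B_c$ and near $t=T$, and equal $(0,\xi)$ in a neighbourhood of $\{y\ge\eta\}$.
\end{enumerate}
It satisfies the \emph{energy inequality} if for a.e.\ $t$
\begin{equation}\label{energy}
\cE(t)+\int_0^t\Big(\int_{\Omega_\eta}|\nabla v|^2+\gamma\int_\omega|\nabla\partial_t\eta|^2\Big)\le\cE(0)+\int_0^t\Big(\int_{\Omega_\eta}f\cdot v+\int_\omega g\,\partial_t\eta\Big),
\end{equation}
where $2\cE=\int_{\Omega_\eta}|v|^2+\int_\omega|\partial_t\eta|^2+e(\eta,\eta)$.
\end{Definition}

The class of test functions is deliberately small, so that the weak solutions of \cite{SS} are included. By Korn's identity \cite[Lemma~2.1]{SS} it makes no difference whether full or symmetric gradients are used.

\subsection{Main results}

\begin{Theorem}\label{thm:2d}
Let $d=2$. Any two weak solutions on $[0,T]$ with the same data coincide.
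\end{Theorem}

The energy inequality is not needed here. In 3D we consider data with
\begin{equation}\label{data}
\eta_0\in H^{5/2}(\omega),\quad v_0\in H^1(\Omega_{\eta_0}),\quad\di v_0=0,\quad v_0|_{B_c}=0,\quad v_0|_{y=\eta_0}=(0,\eta^*),
\end{equation}
and the condition
\begin{equation}\label{serrin}
v\in L^r(0,T;L^s(\Omega_\eta)),\qquad \frac2r+\frac3s<1 .
\end{equation}

\begin{Theorem}\label{thm:3d}
Let $d=3$ and assume \eqref{data}. Let $(v_2,\eta_2)$ be a weak solution on $[0,T]$ that satisfies \eqref{serrin}. Then every weak solution $(v_1,\eta_1)$ on $[0,T]$ that has the same data and satisfies \eqref{energy} coincides with $(v_2,\eta_2)$.
\end{Theorem}

\begin{rem}[Scope of the assumptions]
The 3D hypothesis of \cite{SS} gives $v\in L^r(L^\infty)$ with $r>2$, hence \eqref{serrin}. Theorem~\ref{thm:3d} has two limitations. It does not reach the line $2/r+3/s=1$, which \cite{BMSS} reaches for damped plates with $\eta\in L^\infty(C^1)$. It also needs \eqref{data}, which is not assumed in \cite{SS}.

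The condition on $\partial_yf$ in \eqref{forces} admits gravity. It enters because two solutions evaluate $f$ at different points. For the same reason the stability estimate of \cite{SS} contains the difference between $f$ and a vertical dilation of $f$, and this term has to be controlled there as well in order to deduce uniqueness.
\end{rem}

One step in the proof shows that under \eqref{serrin} an assumption on the slope is redundant. It holds for all data of finite energy.

\begin{Theorem}\label{thm:slope}
Let $d=3$. If a weak solution satisfies \eqref{serrin}, then $\nabla\eta$ is H\"older continuous on $[0,T]\times\overline\omega$.
\end{Theorem}

\subsection{Analytical strategy \& technical novelties}
As in \cite{GGP,SS}, velocities on different domains are compared by a Piola transform. We build it from a smoothing extension of $\eta$, a device from free surface flow \cite{Bea}. On the reference domain the kinetic energy has a mass matrix $M$ that depends on $\nabla\eta$. The difference $w=u_1-u_2$ of two velocities therefore produces the term $\skp{\partial_tu_2}{(M_1-M_2)w}$, whose second argument is not solenoidal. This is where \cite{SS} uses the hypothesis on $\partial_tv_2$.

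We share the time derivative between the two factors. Half derivatives in time are classical for parabolic equations \cite{Kap}, but here the inertia and the elasticity of the plate enter with opposite signs. The central tool is Proposition~\ref{pro:dyadic}, an estimate for the coupled system on one dyadic band of time frequencies (compare the resolvent estimates in \cite{BT}). Its proof uses a spectral truncation of the plate velocity, an idea from the compactness argument in \cite{Gra}. The truncation causes a small loss at the clamped edge. In 2D no loss can be afforded, and we remove it by an oscillating boundary corrector.

In 3D the loss is harmless. We prove Theorem~\ref{thm:slope}, and then show by iteration that $u_2$ has almost $3/4$ of a time derivative. Any weak solution has more than $1/4$, which gives a meaning to the term above. We conclude with a relative energy argument as in \cite{SS}. The slope of $\eta_1$ may be unbounded, but this only costs a logarithm, which Osgood's lemma absorbs.

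\section{Notation \& preliminary results}

\subsection{Conventions}
Let $Q=\omega\times(0,1)$. We write $\norm{\cdot}_p$ for the $L^p$ norm on $Q$ or $\omega$, and $\norm\cdot$, $(\cdot,\cdot)$ for the $L^2$ norm and product. Bochner spaces in time are written $L^pB$, and $\delta_h\phi(t)=\phi(t+h)-\phi(t)$. The letter $\eps$ denotes an arbitrarily small positive number. Constants in $\lesssim$ may depend on $\eps$, the data, $\min\eta$, and the norms of the solutions in Definition~\ref{def} and \eqref{serrin}. For $p\ge2$ we define $p^*$ by $1/p+1/p^*=1/2$.

Functions on $\omega$ are extended by zero, and $\widetilde H^\sigma$ consists of those whose extension is in $H^\sigma(\R^{d-1})$. Besides standard embeddings we use the following facts.
\begin{itemize}
\item The spaces $\widetilde H^\sigma$, $\sigma\ge0$, form a complex interpolation scale. They equal $H^\sigma_0(\omega)$ for integer $\sigma$ and $H^\sigma(\omega)$ for $\sigma<1/2$ \cite{CHM}.
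\item On a bounded Lipschitz domain there is a linear right inverse $\cB$ of the divergence, defined on functions of mean zero. It preserves $C_c^\infty$ and is bounded from $L^2$ to $H^1_0$ and from $(H^1)^*$ to $L^2$ \cite{GHH}.
\item An operator that is bounded between two complex interpolation scales, and invertible at one interior parameter, is invertible at all nearby parameters \cite{Shn}.
\item For $\sigma>0$ and $\phi$ on $\R^2$, the Brezis--Gallou\"et inequality \cite{BG} holds:
\begin{equation}\label{BG}
\norm\phi_{W^{1,\infty}}^2\lesssim\norm\phi_{H^2}^2\log\big(2+\norm\phi^2_{H^{2+\sigma}}/\norm\phi^2_{H^2}\big).
\end{equation}
\end{itemize}

\subsection{Identities \& estimates}
Let $\cL$ be the self-adjoint operator on the mean-free functions in $L^2(\omega)$ that is defined by the form $e$ on the mean-free functions in $H^2_0(\omega)$. Let $D_\sigma$ be the scale with norms $\norm{\cL^{\sigma/4}\cdot}$. By interpolation, $D_\sigma$ is the mean-free part of $\widetilde H^\sigma$ for $0\le\sigma\le2$. Let $\Pi_\lambda$ be the spectral projection onto $\{\cL\le\lambda^4\}$, let $\Pi_\lambda^\perp=1-\Pi_\lambda$, and let $\cH=D_0\times D_2$.

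The form $e$ defines an operator $\widetilde H^{2+\sigma}\to(\widetilde H^{2-\sigma})^*$. It is invertible for $\sigma=0$, hence for some $\sigma=\sigma_0\in(0,1/8)$, which we fix. It follows that $D_{2+\sigma_0}\subset\widetilde H^{2+\sigma_0}$, and that the solution $\psi_*\in H^2_0$ of $e(\psi_*,\xi)=\int_\omega\xi$ lies in $\widetilde H^{2+\sigma_0}$. The mean of $\eta$ is constant by incompressibility. For a weak solution we put
\[
b=\partial_t\eta,\qquad\zeta=\eta-1-c\psi_*,\qquad U=(b,\zeta),
\]
with the constant $c$ that makes $\zeta$ mean-free. Then $U\in L^\infty\cH$ and $e(\zeta,\xi)=e(\eta,\xi)$ for $\xi\in D_2$. Moreover $e(\eta,\eta)-e(\zeta,\zeta)$ is constant.

Let $V$ be the space of solenoidal $u\in H^1(Q)^d$ that vanish on $B_c$ and are vertical on $\{y=1\}$. We write $u|_{y=1}=(0,\tr u)$. Then
\begin{equation}\label{trace}
\norm{\tr u}_{D_{1/2}}\lesssim\norm u_V,\qquad\norm{\tr u}^2\lesssim\norm u\,\norm u_V .
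\end{equation}
Test functions are taken from $W=\{\phi\in V:\tr\phi\in D_2\}$, and we always write $\xi=\tr\phi$.

\begin{lem}\label{lem:lift}
There is a bounded linear $L:D_{1/2}\to V$ with $\tr Lb=b$ and $\norm{Lb}\lesssim\norm b_{(H^{1/2}(\omega))^*}$. For $\lambda\ge1$ the operator $S_\lambda u=u-L\Pi_\lambda^\perp\tr u$ maps $V$ to $W$, and
\begin{equation}\label{S}
\tr S_\lambda u=\Pi_\lambda\tr u,\qquad\norm{S_\lambda u}_V\lesssim\norm u_V,\qquad\norm{u-S_\lambda u}\lesssim\lambda^{-1+\eps}\norm u_V .
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta_D$ be the Dirichlet Laplacian on $\omega$ and $\phi=(0,y\exp(-(1-y)\sqrt{-\Delta_D})\,b)$. By the spectral theorem, $\norm\phi_{H^1}\lesssim\norm b_{\widetilde H^{1/2}}$ and $\norm\phi\lesssim\norm b_{(\widetilde H^{1/2})^*}\lesssim\norm b_{(H^{1/2})^*}$. For $q\in H^1(Q)$ we have $(\di\phi,q)=(b,q|_{y=1})-(\phi,\nabla q)$. So $\di\phi$ has mean zero and $\norm{\di\phi}_{(H^1)^*}\lesssim\norm b_{(H^{1/2})^*}$. Put $Lb=\phi-\cB\di\phi$. Finally, \eqref{S} follows from \eqref{trace} and $\norm b_{(H^{1/2})^*}\lesssim\norm b_{D_{-1/2+\eps}}$.
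\end{proof}

The next lemma is a weak form of the regularity theorem of Muha and Schwarzacher \cite{MS}. We include a proof for the clamped plate.

\begin{lem}\label{lem:plate}
Let $d=3$ and let $(v,\eta)$ be a weak solution. There are $\pi\in L^\infty D_0$ and $m\in L^2(0,T)$ such that
\begin{equation}\label{plate}
\partial_t\pi+\cL\zeta=F,\qquad\norm F_{D_{-1}}\lesssim\norm v_{L^4(\Omega_\eta)}^2+m .
\end{equation}
Moreover $\eta-1\in L^1\widetilde H^{2+\sigma_0}$.
\end{lem}

\begin{proof}
Let $\chi(y)$ be smooth, zero near $0$, and one for $y\ge\frac12\min\eta$. For mean-free $\xi\in C_c^\infty(\omega)$ test with a function of time multiplied by
\begin{equation}\label{simplelift}
\psi_\xi=(-\chi'(y)\,\cB\xi(x),\ \chi(y)\,\xi(x)).
\end{equation}
Since $\norm{\psi_\xi}_{L^2}\lesssim\norm\xi$ and $\norm{\psi_\xi}_{H^1}\lesssim\norm\xi_{H^1}$, we obtain \eqref{plate} with $(\pi,\xi)=(b,\xi)+\int_{\Omega_\eta}v\cdot\psi_\xi$.

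As $\nabla\eta\in L^\infty L^{12}$, the function $v(t,x,y\eta)$ lies in $L^2W^{1,12/7}(Q)$. The Sobolev and trace theorems give $v\in L^2L^4$ and $b\in L^2D_{1/4}$. In particular $F\in L^1D_{-1}$. Let $\zeta_\lambda=(\Pi_{2\lambda}-\Pi_\lambda)\zeta$ and let $\zeta^h_\lambda(t)$ be its average over $(t,t+h)$. On $(0,T-h)$, equation \eqref{plate} and $\partial_t\zeta=b$ yield
\[
\norm{\zeta_\lambda^h}_{L^1D_2}\lesssim\lambda^{-2}h^{-1}+\lambda^{-1},\qquad\norm{\zeta_\lambda-\zeta_\lambda^h}_{L^1D_2}\lesssim h\lambda^{7/4}.
\]
The interval $(T-h,T)$ contributes $O(h)$. With $h=\lambda^{-15/8}$ we get $\norm{\zeta_\lambda}_{L^1D_2}\lesssim\lambda^{-1/8}$. Summing over dyadic $\lambda$ gives $\zeta\in L^1D_{2+\sigma_0}$.
\end{proof}

\subsection{Change of variables}
Let $j_\rho$ be an even, nonnegative, compactly supported mollifier on $\R^{d-1}$. The Cauchy--Schwarz inequality on the Fourier side shows that for $\rho\le1$
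\begin{equation}\label{zyg}
\rho^{-1}\norm{\phi-j_\rho*\phi}_\infty+\norm{\partial_\rho(j_\rho*\phi)}_\infty\lesssim\norm\phi_{H^2}.
\end{equation}
For a small constant $c_0$ define on $Q$
\[
E\phi(x,y)=y\,(j_{c_0(1-y)}*\phi)(x),\qquad\Phi=(x,y+E(\eta-1)),\qquad K=e_d+\nabla E(\eta-1).
\]
Thus $K$ is the last row of $\nabla\Phi$, and $J=\det\nabla\Phi$ is its last entry. By \eqref{zyg} we can fix $c_0$, the same for all solutions under consideration, so that $J$ is bounded above and below by positive constants. Then $\Phi(t)$ maps $Q$ onto $\Omega_{\eta(t)}$. Let $\A$ be the algebra $L^\infty(Q)\cap W^{1,3}(Q)$. Its elements are multipliers of $H^1(Q)$.

\begin{lem}\label{lem:E}
For $\phi\in H^2_0(\omega)$ and $1\le q\le\infty$ we have $\norm{\nabla E\phi}_q\lesssim\norm\phi_{W^{1,q}}$ and
\begin{equation}\label{E}
\begin{aligned}
\norm{\nabla E\phi}_3^3&\lesssim\norm\phi_{H^1}^2\min\{\norm\phi_{H^1},\norm\phi_\infty\},\\
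\norm{\nabla E\phi}_{W^{1,3}}^3&\lesssim\norm\phi_{H^2}^2\min\{\norm\phi_{H^2},\norm\phi_{W^{1,\infty}}\}.
\end{aligned}
\end{equation}
For $u\in V$, $1<q<\infty$, $\rho\le1$ and $Ru:=E\tr u$ we have
\begin{equation}\label{R}
\norm{j_\rho*\tr u}_\infty\lesssim\rho^{-d/q}\norm u_q,\qquad\norm{Ru}_q\lesssim\norm u_q,\qquad\norm{Ru}_{H^1}\lesssim\norm u_V .
\end{equation}
\end{lem}

\begin{proof}
A derivative of $j_\rho*\phi$ of order $m$ in $(x,\rho)$ is a sum of terms $k_\rho*\partial^m\phi$ with $k\in C_c^\infty$. This gives the first claim. Let $\mathcal M$ be the maximal operator. We have $|k_\rho*F|\lesssim\min\{\mathcal MF,a/\rho\}$ with $a=\norm F$. If $F=\partial F_0$ or $F=F_0$, we may also take $a=\norm{F_0}_\infty$. Hence $\int_0^1|k_\rho*F|^3d\rho\lesssim a(\mathcal MF)^2$, and \eqref{E} follows.

Let $\chi$ be smooth with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Since $\di u=0$,
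\[
(j_\rho*\tr u)(x)=\int_Qu(x',y')\cdot\nabla_{x',y'}\big[j_\rho(x-x')\,\chi((1-y')/\rho)\big]\,dx'dy'.
\]
This gives the first bound in \eqref{R}, and also $|Ru|\lesssim\mathcal Mu$ in $Q$, hence the second. The third follows from Plancherel's theorem and \eqref{trace}.
\end{proof}

Put $\Lambda(t)=2+\norm{K(t)}_\A$. If $d=2$, then $\Lambda$ is bounded. If $d=3$, then Lemmas~\ref{lem:plate} and~\ref{lem:E} and \eqref{BG} give
\begin{equation}\label{Lambda}
\Lambda\in L^q(0,T)\quad\text{and}\quad K\in L^\infty L^q\qquad\text{for all }q<\infty .
\end{equation}
In particular $\Phi(t)$ is bi-Lipschitz for a.e.\ $t$. We write $\Lambda^C$ for any fixed power of $\Lambda$.

Let $A=J^{-1}\nabla\Phi$ and $M=JA^TA$. These matrices are polynomials in $K$ and $1/J$, and $Ae_d=e_d$. We denote their derivatives with respect to $K$ by $A'$, $M'$. The \emph{reference velocity} $u$ is defined by $v\circ\Phi=Au$. By Piola's identity $u(t)\in V$ for a.e.\ $t$, with $\tr u=b$. Hence $\partial_tK=\nabla Ru$. We have $\Lambda^{-C}u\in L^\infty L^2\cap L^2V$, and so by \eqref{Lambda}
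\begin{equation}\label{ubounds}
u\in L^pV\quad(p<2),\qquad u\in L^mL^q\quad\big(2\le q\le6,\ \tfrac2m+\tfrac3q>\tfrac32\big).
\end{equation}
On $V$ we define
\begin{align*}
a(u,\phi)&=\int_QJ\,\big(\nabla(Au)(\nabla\Phi)^{-1}\big):\big(\nabla(A\phi)(\nabla\Phi)^{-1}\big),\\
\ell(\phi)&=(f\circ\Phi,\nabla\Phi\,\phi)+(g,\xi),\\
\fc(z,u,\phi)&=\int_QJAu\cdot A'[\nabla Rz]\phi+\int_QAu\cdot\big((z-e_dRz)\cdot\nabla\big)(A\phi).
\end{align*}

\begin{lem}\label{lem:forms}
We have $\norm u_V^2\lesssim\Lambda^Ca(u,u)$, $|a(u,\phi)|\lesssim\Lambda^C\norm u_V\norm\phi_V$ and
\begin{equation}\label{skew}
\fc(z,u,\phi)+\fc(z,\phi,u)=(M'[\nabla Rz]u,\phi).
\end{equation}
For $3\le s<\infty$ and every permutation $(i,j,k)$ of $(1,2,3)$,
\begin{equation}\label{tri}
|\fc(z_1,z_2,z_3)|\lesssim\Lambda^C\norm{z_i}_s\big(\norm{z_j}_V\norm{z_k}_{s^*}+\norm{z_j}_{s^*}\norm{z_k}_V\big).
\end{equation}
For two geometries, $a_1-a_2$ and $\fc_1-\fc_2$ satisfy the same upper bounds with $\Lambda=\Lambda_1+\Lambda_2$ and the additional factor $\norm{K_1-K_2}_\A$. Moreover, for some $m\in L^2(0,T)$,
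\begin{equation}\label{ell}
|(\ell_1-\ell_2)(\phi)|\le m\,\norm{K_1-K_2}_6\norm\phi_3 .
\end{equation}
\end{lem}

\begin{proof}
The bounds on $a$ hold because $\norm A_\A+\norm{A^{-1}}_\A\lesssim\Lambda^C$. The field $z-e_dRz$ has zero normal trace and divergence $-\partial_yRz$. Integration by parts gives \eqref{skew}.

By \eqref{R} and H\"older's inequality, the second integral in $\fc$ satisfies \eqref{tri} for $i=1,2$, and the first one for $i=2,3$. The first has the form $\int\nabla Rz_1\cdot G(K)(z_2,z_3)$ with $G(K)$ bilinear. Since $Ae_d=e_d$, only the horizontal part of $z_3$ enters, so $G(K)(z_2,z_3)$ vanishes on $\partial Q$. Integration by parts then gives the case $i=1$. Here the term with $\nabla K$ is bounded by $\Lambda^C\norm{z_1}_s\norm{\nabla K}_3\norm{z_2}_6\norm{z_3}_{s^*}$. The case $i=3$ for $\fc$ follows from the case $i=2$ and \eqref{skew}.

The same estimates apply to differences, since the coefficients are locally Lipschitz functions of $K\in\A$. For \eqref{ell} use
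\[
f\circ\Phi_1-f\circ\Phi_2=E(\eta_1-\eta_2)\int_0^1\partial_yf\circ(\tau\Phi_1+(1-\tau)\Phi_2)\,d\tau
\]
and $\norm{E(\eta_1-\eta_2)}_\infty\lesssim\norm{K_1-K_2}_6$.
\end{proof}

\begin{lem}\label{lem:eq}
For every weak solution and every $\phi\in W$,
\begin{equation}\label{eq}
\frac d{dt}\big[(Mu,\phi)+(b,\xi)\big]+a(u,\phi)+\gamma(\nabla b,\nabla\xi)+e(\zeta,\xi)=\fc(u,u,\phi)+\ell(\phi).
\end{equation}
The bracket has the initial value $(v_0\circ\Phi(0),\nabla\Phi(0)\phi)+(\eta^*,\xi)$.
\end{lem}

\begin{proof}
Suppose first that $\phi$ is smooth, vanishes near $B_c$ and equals $(0,\xi(x))$ near $y=1$. Define $\psi$ by $\psi\circ\Phi=A\phi$. Then $\psi=(0,\xi)$ near the interface. Away from $y=1$ the map $\Phi$ is smooth in space and Lipschitz in time. So $\psi$ times a function of time is admissible after mollification in time. Since $(\partial_t\psi)\circ\Phi=\partial_tA\,\phi-J^{-1}Ru\,\partial_y(A\phi)$, changing variables gives the claim.

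Such $\phi$ are dense in $W$ for the norm $\norm\phi_V+\norm\xi_{D_2}$. Indeed, $\phi-\psi_\xi$, with $\psi_\xi$ from \eqref{simplelift}, is a solenoidal field in $H^1_0(Q)$, and $\xi$ is a limit in $H^2_0$ of mean-free test functions. By \eqref{ubounds} and \eqref{tri} with $s=6$, $i=3$, the functionals $a(u,\cdot)$, $\fc(u,u,\cdot)$, $\ell$ belong to $L^1V^*$. So we can pass to the limit.
\end{proof}

\subsection{Convolution in time}
We extend $K$ constantly outside $[0,T]$ and set
\[
\Gamma_h[K](t)=\norm{\delta_hK(t)}_\A+|h|^{-1/2}\norm{\delta_hK(t)}_3 .
\]
We call $K$ \emph{regular} if $\Lambda$ is bounded and $\Gamma_h[K]\lesssim|h|^{\eps_0}$ for some $\eps_0\in(0,1)$. Interpolation gives $\norm{\delta_h\eta}_{H^1}\lesssim|h|^{1/2}$. Hence by Lemma~\ref{lem:E}, $K$ is regular provided that $\nabla\eta$ is bounded and
\begin{equation}\label{regcrit}
\norm{\delta_h\eta}_\infty\lesssim|h|^{\kappa},\quad\norm{\delta_h\eta}_{W^{1,\infty}}\lesssim|h|^{\kappa'}\qquad\text{for some }\kappa>\tfrac12,\ \kappa'>0 .
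\end{equation}
If $d=2$ this is always true, by interpolation, with $\kappa=3/4$ and $\kappa'=1/4$.

Let $\mu$ be zero or a large dyadic number. Let $1=\sum_NP_N$ be a Littlewood--Paley decomposition in time, over dyadic $N\ge\max\{1,\mu\}$. The symbol of $P_N$ is supported in $\{N/2\le|\tau|\le2N\}$, except for the first one, which is supported in $\{|\tau|\le2N\}$. On $L^2(\R;V)$ we use the norms
\[
\norm\phi_{(N)}^2=\norm\phi_{L^2V}^2+N\norm\phi_{L^2L^2}^2,
\]
with dual norms $\norm\cdot_{(N),*}$. We also put $\norm\phi_X^2=\sum_N\norm{P_N\phi}_{(N)}^2$. Up to constants independent of $\mu$,
\begin{equation}\label{X}
\norm\phi_X^2\sim\norm\phi^2_{L^2V}+\norm\phi^2_{H^{1/2}L^2}+\mu\norm\phi^2_{L^2L^2},\qquad\sum_N\norm{P_NF}_{(N),*}^2\lesssim\norm F^2_{X^*}.
\end{equation}
If $d=2$, then $X\subset H^{1/4}H^{1/2}\subset L^4L^4$.

Define the commutator $C_N$ by
\[
P_N\big[(\partial_t+\mu)(Mz)+a(z,\cdot)\big]=M(\partial_t+\mu)P_Nz+a(P_Nz,\cdot)+C_Nz .
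\]
Let $K$ be regular. Then $\norm{\delta_hM\,z}\lesssim\norm{\delta_hK}_3\norm z_V$ and $\norm{(\delta_ha)(z,\cdot)}_{V^*}\lesssim\norm{\delta_hK}_\A\norm z_V$. The kernels of $P_N$ and $N^{-1}(\partial_t+\mu)P_N$ are $O(N(1+N|h|)^{-4})$. Hence, for $0<\sigma\le1$,
\begin{equation}\label{comm}
\norm{C_Nz}_{(N),*}\lesssim N^{-\sigma}\sup_{h\ne0}|h|^{-\sigma}\big\|\Gamma_h[K]\,\norm z_V\big\|_{L^2(\R)} .
\end{equation}

\begin{prop}\label{pro:dyadic}
Let $K$ be regular, let $N$ be sufficiently large and $0\le\mu\le N$. Let $z\in L^2(\R;V)$, $b=\tr z$, and let $U=(b,\zeta)$ and $G=(k_1,k_2)=G'+G''$ lie in $L^2(\R;\cH)$. Assume that $z,\zeta,G',G''$ have time spectrum in $\{N/2\le|\tau|\le2N\}$; if $\mu=N$, the set $\{|\tau|\le2N\}$ is allowed. Assume that for all $\phi\in W$
\begin{equation}\label{lin}
\begin{gathered}
(M(\partial_t+\mu)z,\phi)+((\partial_t+\mu)b,\xi)+a(z,\phi)+\gamma(\nabla b,\nabla\xi)+e(\zeta,\xi)=\skp F\phi+(k_1,\xi),\\
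(\partial_t+\mu)\zeta=b+k_2 .
\end{gathered}
\end{equation}
Put $\varpi=1$ if $d=2$, $\varpi=N^\eps$ if $d=3$, and
\begin{align*}
\cD^2&=\int_\R\norm z_V^2+\gamma\norm{\nabla b}^2+\mu\norm z^2+\mu\norm U_\cH^2,\\
\cN&=\cD+\norm F_{(N),*}+N^{-1/2}\norm G_{L^2\cH},\\
\cG&=\norm F_{(N),*}+\norm{G'}_{L^1\cH}+N^{-1/4}\norm{G''}_{L^2\cH}.
\end{align*}
Then, uniformly in $N$ and $\mu$,
\begin{gather}
\norm z_{(N)}\lesssim\varpi\cN,\label{dy1}\\
\norm z_{(N)}+\norm U_{L^\infty\cH}+N^{1/4}\norm U_{L^2\cH}\lesssim\varpi\cG .\label{dy2}
\end{gather}
\end{prop}

\begin{proof}
We first prove \eqref{dy1} together with
\begin{equation}\label{equi}
N^{1/4}\norm U_{L^2\cH}\lesssim\cN+\norm z_{(N)} .
\end{equation}
Both are trivial if $\mu=N$. Otherwise we move $a(z,\cdot)$ and all terms with $\mu$ into $F$ and $G$. The new right-hand sides still satisfy $\norm F_{(N),*}+N^{-1/2}\norm G_{L^2\cH}\lesssim\cN$. So in Steps 1--3 we may drop $a$ and $\mu$ from \eqref{lin}. Note that $b\in L^2D_2$ by the second equation.

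\emph{Step 1: Spectral truncation.} Let $1\le\lambda^2\le N/4$. Test with $\phi=N^{-1}\partial_tS_\lambda z$ and integrate over $\R$. With $B=\norm{\partial_t\Pi_\lambda b}_{L^2L^2}$, the plate terms are $N^{-1}$ times
\[
B^2-\norm{\Pi_\lambda b}^2_{L^2D_2}+\int_\R\gamma(\nabla b,\nabla\partial_t\Pi_\lambda b)-e(k_2,\Pi_\lambda b)-(k_1,\partial_t\Pi_\lambda b).
\]
We have $\norm{\Pi_\lambda b}_{L^2D_2}\le\lambda^2\norm{\Pi_\lambda b}_{L^2L^2}\le B/2$ and $\norm{\nabla\partial_t\Pi_\lambda b}_{L^2L^2}\lesssim N^{1/2}B$. By Young's inequality the plate terms are at least $-C\cN^2$. Since $M$ is uniformly positive definite, the inertia of the fluid contributes at least $cN\norm z^2_{L^2L^2}-CN\norm{z-S_\lambda z}^2_{L^2L^2}$. Finally $\norm\phi_{(N)}\lesssim\norm z_{(N)}+N^{1/2}\norm{z-S_\lambda z}_{L^2L^2}$. Therefore
\begin{equation}\label{step1}
\norm z_{(N)}\lesssim\cN+N^{1/2}\norm{L\Pi_\lambda^\perp b}_{L^2L^2},
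\end{equation}
with a constant independent of $\lambda$. Take $\lambda^2=N/4$. If $d=3$, then \eqref{S} gives \eqref{dy1}. If $d=2$ and $\gamma>0$, it follows from $\norm{L\Pi_\lambda^\perp b}\lesssim\lambda^{-1}\norm{\nabla b}$.

\emph{Step 2: The case $d=2$, $\gamma=0$.} Let $\omega=(0,l)$ and let a hat denote the Fourier transform in time. Use $\phi=L\xi$ in \eqref{lin} and eliminate $\hat\zeta$. With $F_1=F-M\partial_tz$ we obtain
\[
(\hat b,\xi)-\tau^{-2}e(\hat b,\xi)=(i\tau)^{-1}\big[\skp{\hat F_1}{L\xi}+(\hat k_1,\xi)\big]+\tau^{-2}e(\hat k_2,\xi),\qquad\xi\in D_2 .
\]
Write $|\xi|_N=\norm\xi+N^{-1}\norm\xi_{H^2}$. Then $\norm{L\xi}_V+N^{1/2}\norm{L\xi}\lesssim N^{1/2}|\xi|_N$. Together with \eqref{trace} this gives a function $m(\tau)$ with $\norm m_{L^2}\lesssim\cN+\norm z_{(N)}$ and
\begin{equation}\label{resolv}
|(\hat b,\xi)-\tau^{-2}e(\hat b,\xi)|\le N^{-1/2}m\,|\xi|_N,\qquad\norm{\hat b}\le N^{-1/4}m .
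\end{equation}

Fix $\tau$ and put $\kappa=|\tau|^{1/2}\sim N^{1/2}$. Let $q\in H^{1/2}(\omega)$ have mean zero. Split its cosine series as $q=q_1+q_2$, where $q_1$ contains the frequencies up to $\kappa/2$. The cosine series characterises $H^{1/2}(\omega)$, so
\[
|(\hat b,q_2)|\lesssim N^{-1/2}\norm{\hat z}_V\norm q_{H^{1/2}} .
\]
The cosine polynomial $p=(1-\kappa^{-4}\partial_x^4)^{-1}q_1$ has mean zero and satisfies
\[
p'(0)=p'(l)=0,\qquad|p|_N\lesssim\norm q,\qquad|p(0)|+|p(l)|\lesssim(\log N)^{1/2}\norm q_{H^{1/2}} .
\]
We correct its boundary values by a wave that almost solves the homogeneous equation. Let $\chi\in C_c^\infty([0,1))$ equal one near $0$, let $\psi_0\in C_c^\infty(\omega)$ have integral one, and set
\[
\Psi(x)=\chi(\kappa^{1/2}x)\cos(\kappa x)-c_\kappa\psi_0(x).
\]
Here $c_\kappa$ makes the mean zero, and an integration by parts shows $c_\kappa=O(\kappa^{-1})$. Then $\Psi(0)=1$, $\Psi'(0)=0$, $\Psi$ vanishes near $l$, and
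\[
|\Psi|_N\lesssim N^{-1/8},\qquad\norm{(1-\kappa^{-4}\partial_x^4)\Psi}\lesssim N^{-3/8}.
\]
Hence $\xi=p-p(0)\Psi-p(l)\Psi(l-\cdot)$ is smooth and lies in $D_2$. It satisfies
\[
|\xi|_N\lesssim\norm q+N^{-1/12}\norm q_{H^{1/2}},\qquad
\norm{\xi-\tau^{-2}(\xi''''-\beta\xi'')-q_1}\lesssim N^{-1/3}\norm q_{H^{1/2}} .
\]
Since $e(\hat b,\xi)=(\hat b,\xi''''-\beta\xi'')$, we conclude from \eqref{resolv} that
\[
N^{1/2}|(\hat b,q)|\lesssim\norm{\hat z}_V\norm q_{H^{1/2}}+m\big(\norm q+N^{-1/12}\norm q_{H^{1/2}}\big).
\]
Apply this to $q=\Pi_\lambda^\perp q_0$, where $q_0$ has mean zero and $\norm{q_0}_{H^{1/2}}\le1$. Then $q_0$ is bounded in $D_{1/4}$, so $\norm q\lesssim\lambda^{-1/4}$ and $\norm q_{H^{1/2}}\lesssim\lambda^{1/2}$. Lemma~\ref{lem:lift} and Plancherel's theorem give
\[
N^{1/2}\norm{L\Pi_\lambda^\perp b}_{L^2L^2}\lesssim\lambda^{1/2}\cN+\big(\lambda^{-1/4}+\lambda^{1/2}N^{-1/12}\big)\big(\cN+\norm z_{(N)}\big).
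\]
Insert this in \eqref{step1}. For a fixed large $\lambda$ and all large $N$ the term $\norm z_{(N)}$ is absorbed, and \eqref{dy1} follows.

\emph{Step 3: Proof of \eqref{equi}.} Test with $\phi=\partial_t^{-1}z$, whose trace is $\partial_t^{-1}b=\zeta-\partial_t^{-1}k_2$. The term with $\gamma$ integrates to zero, and we get
\[
\norm\zeta^2_{L^2D_2}\lesssim\norm b^2_{L^2L^2}+\norm z_{L^2L^2}^2+N^{-1}\cN\norm z_{(N)}+N^{-2}\norm G^2_{L^2\cH}.
\]
By \eqref{trace}, $\norm b^2_{L^2L^2}\lesssim N^{-1/2}\norm z^2_{(N)}$. This proves \eqref{equi}.

\emph{Step 4: The energy estimate.} We return to the original system \eqref{lin}. Let $M^N$ be $M$ mollified in time at scale $1/N$. Then $\norm{M-M^N}_\infty+N^{-1}\norm{\partial_tM^N}_\infty\lesssim N^{-\eps_0}$. Test with $z$ on $(-\infty,t)$ and replace $M$ by $M^N$ in $(M\partial_tz,z)$. This yields
\[
\cD^2+\norm U^2_{L^\infty\cH}\lesssim\cG\big(\norm z_{(N)}+\norm U_{L^\infty\cH}+N^{1/4}\norm U_{L^2\cH}\big)+N^{-\eps_0}\norm z^2_{(N)} .
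\]
Bernstein's inequality gives $\cN\lesssim\cD+\cG$. Insert \eqref{dy1} and \eqref{equi}. We may assume $2\eps<\eps_0$, so the last term is absorbed for large $N$. Thus $\cD+\norm U_{L^\infty\cH}\lesssim\varpi\cG$. Using \eqref{dy1} and \eqref{equi} once more and renaming $\eps$, we obtain \eqref{dy2}.
\end{proof}

\section{Proof of the main results}

\subsection{The set-up}
Let $(v_1,\eta_1)$ and $(v_2,\eta_2)$ be weak solutions with the same data. In this subsection and in Subsections~\ref{ss:2d} and~\ref{ss:3d} we write
\[
w=u_1-u_2,\quad U=(b,\zeta)=U_1-U_2,\quad K=K_1-K_2=\nabla E\zeta,\quad B=M_1-M_2,\quad\Lambda=\Lambda_1+\Lambda_2 .
\]
Subtracting the two equations \eqref{eq} gives $\partial_t\zeta=b$ and
\begin{gather}
\frac d{dt}\big[(M_1w+Bu_2,\phi)+(b,\xi)\big]+a_1(w,\phi)+\gamma(\nabla b,\nabla\xi)+e(\zeta,\xi)=\skp{\mathcal F}\phi,\label{diff}\\
\mathcal F=\fc_1(w,u_1,\cdot)+\fc_1(u_2,w,\cdot)+(\fc_1-\fc_2)(u_2,u_2,\cdot)-(a_1-a_2)(u_2,\cdot)+\ell_1-\ell_2 .\notag
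\end{gather}
The bracket and $\zeta$ vanish initially. So \eqref{diff} holds on $(-\infty,T)$ if all differences are extended by zero. Let $t_0\in[0,T]$ be the largest time such that $w=0$ a.e.\ before $t_0$. Then the solutions coincide before $t_0$, and we have to exclude $t_0<T$.

\subsection{A-priori estimates}
In this subsection $(v,\eta)$ is a single weak solution, and $\mu=0$.

\begin{lem}\label{lem:half}
Let $d=2$, $t_0\in[0,T)$, $\chi_0\in C_c^\infty(-\infty,T)$ and $\theta_0(t)=(t-t_0)_+^{1/24}\chi_0(t)$. Then $\theta_0u\in H^{1/2}(\R;L^2)$.
\end{lem}

\begin{proof}
The functions $P_N(\theta_0u)$, $P_N(\theta_0\zeta)$ solve \eqref{lin} with
\[
F=P_N\big[\theta_0\fc(u,u,\cdot)+\theta_0\ell+\theta_0'Mu\big]-C_N(\theta_0u),\qquad G=P_N(\theta_0'U).
\]
We have $u\in L^4L^4\cap L^2V$, so $\theta_0\fc(u,u,\cdot)\in X^*$ by \eqref{tri} with $s=4$. Clearly $\theta_0\ell\in X^*$. Since $\theta_0'\in L^p$ for some $p>1$, we have $\theta_0'Mu\in H^{-1/2}L^2$ and $\theta_0'U\in H^{-1/2}\cH$. By \eqref{X} and \eqref{comm}, the quantities $\cN$ are square summable in $N$. Now apply \eqref{dy1}.
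\end{proof}

For the rest of this subsection let $d=3$ and assume \eqref{serrin}. After decreasing $r$ and $s$ we may assume that they are finite and, by \eqref{Lambda}, that $u\in L^rL^s$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
By \eqref{zyg} and \eqref{R}, $\norm{\delta_h\eta}_\infty\lesssim\rho+|h|^{1-1/r}\rho^{-3/s}$. Choosing $\rho=|h|^\kappa$ gives
\begin{equation}\label{kappa}
\norm{\delta_h\eta}_\infty\lesssim|h|^\kappa,\qquad\kappa=\frac{1-1/r}{1+3/s}>\frac12 .
\end{equation}
By \eqref{ubounds} and \eqref{Lambda}, $v\in L^{r^*}L^{s^*}$. Hence $|v|^2\in L^2L^2$, and $F\in L^2D_{-1}$ in \eqref{plate}. Fix $t$, and let $\zeta^h$ be the average of $\zeta$ over a subinterval of $[0,T]$ of length $h$ that contains $t$. Put $\lambda=h^{-1/2}$. Using the energy bound for $\Pi_\lambda\zeta^h$ and \eqref{plate} for $\Pi_\lambda^\perp\zeta^h$, we find
\[
\norm{\zeta^h}_{C^{1,\sigma_0}}\lesssim\norm{\zeta^h}_{D_{2+\sigma_0}}\lesssim\lambda^{\sigma_0}+\lambda^{\sigma_0-1}h^{-1/2}+\lambda^{\sigma_0-2}h^{-1}\lesssim h^{-\sigma_0/2}.
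\]
Also $\norm{\zeta(t)-\zeta^h}_\infty\lesssim h^\kappa$. So the spatial Littlewood--Paley piece of $\zeta(t)$ at frequency $n$ is bounded in $L^\infty(\R^2)$ by a multiple of $h^\kappa+n^{-1-\sigma_0}h^{-\sigma_0/2}$. The best choice of $h$ gives $n^{-\kappa(1+\sigma_0)/(\kappa+\sigma_0/2)}$. The exponent is less than $-1$ because $\kappa>1/2$. Thus $\eta\in L^\infty C^{1,\sigma}$ for some $\sigma>0$. Interpolation with \eqref{kappa} gives H\"older continuity of $\nabla\eta$ in time.
\end{proof}

In particular \eqref{regcrit} holds, so $K$ is regular and $u\in L^\infty L^2\cap L^2V$.

Now assume \eqref{data}. The initial reference velocity $u_0$ lies in $V$, and $\eta^*=\tr u_0\in D_{1/2}$. Since $\Delta\eta_0\in\widetilde H^{1/2-\eps}$, we have $|e(\zeta_0,\xi)|\lesssim\norm\xi_{D_{3/2+\eps}}$, that is, $\zeta_0\in D_{5/2-\eps}$. We extend $u$ and $U$ to $t<0$ by their initial values. For $\phi$ with time spectrum in $\{|\tau|\lesssim N\}$, Bernstein's and Sobolev's inequalities give
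\begin{equation}\label{bern}
\norm\phi_{L^pV}\lesssim N^{\frac12-\frac1p}\norm\phi_{(N)},\qquad\norm\phi_{L^pL^q}\lesssim N^{\frac34-\frac1p-\frac3{2q}}\norm\phi_{(N)}\qquad(p\ge2,\ 2\le q\le6).
\end{equation}

\begin{prop}\label{pro:reg}
Assume \eqref{data} and \eqref{serrin}. For every $\alpha<1/4$ and every $\theta\in C_c^\infty(-1,T)$,
\begin{equation}\label{H}
Y_N(\theta):=\norm{P_N(\theta u)}_{(N)}+\norm{P_N(\theta U)}_{L^\infty\cH}+N^{1/4}\norm{P_N(\theta U)}_{L^2\cH}\le C_{\alpha,\theta}N^{-\alpha}.
\end{equation}
Consequently $\theta u\in L^3V\cap C(\R;L^{5/2})$, $\theta U\in C(\R;\cH)$ and $\norm{\delta_h(\theta u)}_{L^2L^3}\lesssim|h|^{1/3}$.
\end{prop}

\begin{proof}
The consequences follow from \eqref{bern} by summation in $N$. It suffices to prove \eqref{H} for large $N$.

\emph{Step 1: The initial data.} On $(-1,T)$ we have $\partial_t\zeta=b-1_{t<0}\eta^*$. Write the damping as $-\gamma(b,\Delta\xi)$ and put $\ell=0$ for $t<0$. Then \eqref{eq} holds on $(-1,T)$ with the additional right-hand side
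\[
1_{t<0}\big[\skp{F_0}\phi+e(\zeta_0,\xi)-\gamma(\eta^*,\Delta\xi)\big],\qquad F_0=a(u_0,\cdot)-\fc(u_0,u_0,\cdot)\in V^* .
\]
Let $\Pi=\Pi_\lambda$ with $\lambda=N^{1/2}$, and let $\iota=P_N(\theta1_{t<0})$. Then $\norm\iota_{L^p}+N^{-1}\norm{\iota'}_{L^p}\lesssim N^{-1/p}$ for $1\le p\le\infty$. The functions
\[
P_N(\theta u)-\iota L\Pi^\perp\eta^*,\qquad P_N(\theta\zeta)-\iota\Pi^\perp\zeta_0
\]
solve \eqref{lin} with $G''=P_N(\theta'U)$ and
\begin{align*}
G'&=\big(\iota\cL\Pi\zeta_0-\gamma\iota\Delta\Pi\eta^*-\iota'\Pi^\perp\eta^*,\ -\iota\Pi\eta^*-\iota'\Pi^\perp\zeta_0\big),\\
F&=P_N[\theta\fc(u,u,\cdot)]-C_N(\theta u)+P_N[\theta\ell+\theta'Mu]+\iota F_0-\iota'ML\Pi^\perp\eta^*-\iota a(L\Pi^\perp\eta^*,\cdot).
\end{align*}
We have $\norm{G''}_{L^2\cH}\lesssim1$ and $\norm{G'}_{L^1\cH}\lesssim N^{-1}\lambda^{3/2+\eps}+\lambda^{-1/2+\eps}$. The last four terms of $F$ are $O(N^{-1/4})$ in $\norm\cdot_{(N),*}$; for the force $g$ this uses \eqref{trace}. The two corrections that contain $\iota$ are $O(N^{-1/4+\eps})$ in the norms of \eqref{H}. So \eqref{dy2} gives
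\begin{equation}\label{boot}
Y_N(\theta)\lesssim N^\eps\big(\norm{P_N[\theta\fc(u,u,\cdot)]}_{(N),*}+\norm{C_N(\theta u)}_{(N),*}+N^{-1/4}\big).
\end{equation}

\emph{Step 2: A first gain.} Put $\nu=\frac12(1-\frac2r-\frac3s)>0$. Whenever the factor that \eqref{tri} measures in $L^s$ is evaluated at a negative time, it is a multiple of $u_0\in L^6$, and we use the pair $(8,6)$ in place of $(r,s)$. The estimates are the same for both pairs, so we write them for one. In the conclusions, $\nu$ and $1/r^*$ stand for the smaller of their two values.

Since $u\in L^2V\cap L^{r^*}L^{s^*}$, the bracket in \eqref{boot} is bounded by \eqref{tri}, \eqref{bern} and \eqref{comm}. Thus \eqref{H} holds for all $\alpha<0$.

Suppose that \eqref{H} holds for all $\theta$ and some nonzero $\alpha\in(-\nu,1/4)$. By \eqref{bern} and summation,
\[
\norm{\delta_h(\theta u)}_{L^{r^*}L^{s^*}}\lesssim|h|^{\alpha+\nu},\qquad\norm{\delta_h(\theta u)}_{L^2V}\lesssim|h|^{\max\{\alpha,0\}} .
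\]
Let $\theta_1\in C_c^\infty(-1,T)$ equal one near $\supp\theta$, so that $\theta\fc(u,u,\cdot)=\fc(\theta_1u,\theta u,\cdot)$. The kernel of $P_N$ has mean zero. So it suffices to estimate $\delta_h[\fc(\theta_1u,\theta u,\cdot)]$ on test functions $\phi$ with spectrum in $\{|\tau|\le4N\}$, and to integrate against the kernel. For such $\phi$ we have $\norm\phi_{L^{r^*}L^{s^*}}\lesssim N^{-\nu}\norm\phi_{(N)}$. In the two terms where $\delta_h$ falls on a velocity, we measure the other velocity in $L^s$. They contribute $O(N^{-\alpha-\nu})$. Where $\delta_h$ falls on the coefficients we get
\begin{equation}\label{Kpart}
\int_{\supp\theta}\Gamma_h[K]\,\norm u_s\big(\norm u_V\norm\phi_{s^*}+\norm u_{s^*}\norm\phi_V\big).
\end{equation}
As $K$ is regular, this term and $C_N(\theta u)$ contribute $O(N^{-\eps_0})$. Starting from $\alpha=-\nu/2$, we obtain \eqref{H} for some $\alpha_1\in(0,1/4)$.

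\emph{Step 3: Iteration.} Fix $q<\infty$ with $1/q<\min\{\alpha_1,1/r^*\}$. Suppose that \eqref{H} holds for some $\alpha\in[\alpha_1,1/4)$, and put $\alpha'=\alpha+\frac1{2q}<\frac12$. Interpolation gives $\norm{P_N(\theta U)}_{L^q\cH}\lesssim N^{-\alpha'}$ for all $\theta$. We use this directly for $\Pi^\perp P_N(\theta\zeta)$. For $\Pi P_N(\theta\zeta)$ we use $\partial_t(\theta\zeta)=\theta b+\theta'\zeta-\theta1_{t<0}\eta^*$. The result is
\[
\norm{P_N(\theta\zeta)}_{L^qH^1}\lesssim\lambda^{-1}N^{-\alpha'}+N^{-1}\big(\lambda N^{-\alpha'}+N^{-1/q}\lambda^{1/2}\big)\lesssim N^{-1/2-\alpha'} .
\]
Hence $\norm{\delta_h(\theta_1\zeta)}_{L^qH^2}+|h|^{-1/2}\norm{\delta_h(\theta_1\zeta)}_{L^qH^1}\lesssim|h|^{\alpha'}$. Since $\eta\in L^\infty C^{1,\sigma}$, splitting at the spatial frequency $|h|^{-1/\sigma}$ gives $\norm{\delta_h\eta}_{W^{1,\infty}}\lesssim|h|^{-\eps}\norm{\delta_h\eta}_{H^2}+|h|$ for small $h$. By Lemma~\ref{lem:E},
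\[
\norm{\Gamma_h[K]}_{L^q(\supp\theta)}\lesssim|h|^{\alpha'-\eps}.
\]
Because $1/q<\alpha$, \eqref{bern} shows that $\theta_1u\in L^{q^*}V\cap L^mL^{s^*}$ with $1/m=1/r^*-1/q$. So \eqref{Kpart} and \eqref{comm} now contribute $O(N^{-\alpha'+\eps})$. By \eqref{boot}, the estimate \eqref{H} holds for every exponent below $\min\{\alpha+\nu,\alpha+\frac1{2q},\frac14\}$. Finitely many repetitions complete the proof.
\end{proof}

\subsection{The difference estimate in 2D (Proof of Theorem~\ref{thm:2d})}\label{ss:2d}
Suppose $t_0<T$, and shift time so that $t_0=0$. Let $0<2T_1<T$. Let $\chi$ be smooth, equal to one on $(-\infty,T_1]$ and zero on $[2T_1,\infty)$. For large $\mu$ let a tilde denote multiplication by $\chi(t)\exp(-\mu t)$. Below, $C_1$ may depend on $T_1$, while the constants in $\lesssim$ do not. No constant depends on $\mu$. Put
\begin{gather*}
Y^2=\sum_{N\ge\mu}\norm{P_N\tilde w}_{(N)}^2+\norm{P_N\tilde U}^2_{L^\infty\cH},\\
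[\tilde K]=\sup_t\big(\norm{\tilde K}_\A+\mu^{1/2}\norm{\tilde K}_3\big)+\sup_{t,h}|h|^{-1/24}\Gamma_h[\tilde K].
\end{gather*}
The quantity $[\tilde K]$ is finite, since $K_1$ and $K_2$ are regular with $\eps_0=1/12$. By \eqref{diff}, $P_N\tilde w$ and $P_N\tilde\zeta$ solve \eqref{lin} in the geometry $K_1$, with $G'=0$, $G''=P_N[\chi'\exp(-\mu t)U]$ and
\[
F=P_N\big[\tilde{\mathcal F}-(\partial_t+\mu)(\tilde Bu_2)+\chi'\exp(-\mu t)(M_1w+Bu_2)\big]-C_N\tilde w .
\]
After square summation in $N$, the terms with $\chi'$ contribute at most $C_1\exp(-\mu T_1)$.

Let $\rho=\norm{u_1}_{L^4(0,2T_1;L^4)}+\norm{u_2}_{L^4(0,2T_1;L^4)}$. Lemma~\ref{lem:forms} with $s=4$ gives
\[
\norm{\tilde{\mathcal F}}_{X^*}\lesssim\rho\big(\norm{\tilde w}_{L^2V}+\norm{\tilde w}_{L^4L^4}\big)+[\tilde K].
\]

Next, $\tilde B$ is the product of $\tilde K$ with a smooth function of $(K_1,K_2)$, so $[\tilde B]\lesssim[\tilde K]$. Take $\theta_0$ as in Lemma~\ref{lem:half} with $\chi_0=1$ on $[0,2T_1]$. Since $\tilde B(0)=0$, we have $\norm{\tilde B(t)}_\infty\lesssim[\tilde K]\,|\theta_0(t)|$. Extend $u_2$ by zero outside $(0,T)$. Then
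\[
\norm{\delta_h(\tilde Bu_2)}\lesssim\norm{\delta_h\tilde B}_3\norm{u_2(\cdot+h)}_6+[\tilde K]\big(\norm{\delta_h(\theta_0u_2)}+|\delta_h\theta_0|\,\norm{u_2(\cdot+h)}\big).
\]
Square this and integrate against $h^{-2}\,dt\,dh$ over $|h|<1$. By Lemma~\ref{lem:half} and $\theta_0\in H^{1/2}(\R)$,
\[
\norm{(\partial_t+\mu)(\tilde Bu_2)}_{X^*}\lesssim\norm{\tilde Bu_2}_{H^{1/2}L^2}+\mu^{1/2}\norm{\tilde Bu_2}_{L^2L^2}\le C_1[\tilde K].
\]

Now sum the squares of \eqref{dy2}, using \eqref{X} and \eqref{comm}:
\begin{equation}\label{Y2d}
Y\lesssim(\rho+\mu^{-1/12})\big(\norm{\tilde w}_{L^2V}+\norm{\tilde w}_{L^4L^4}\big)+C_1[\tilde K]+C_1\exp(-\mu T_1).
\end{equation}
In particular $Y$ is finite, and $\norm{\tilde w}_{L^2V}+\norm{\tilde w}_{L^4L^4}\lesssim Y$.

It remains to bound $[\tilde K]$. Let $Y'=Y+C_1\exp(-\mu T_1)$. The second equation in \eqref{lin} gives $\norm{P_N\tilde\zeta}_{L^\infty L^2}\lesssim N^{-1}Y'$, and $\norm{P_N\tilde\zeta}_{L^\infty H^2}\lesssim Y'$ by definition. By interpolation on the interval $\omega$, the norms of $P_N\tilde\zeta$ in $H^1$, $L^\infty$ and $W^{1,\infty}$ are bounded by multiples of $N^{-1/2}Y'$, $N^{-3/4}Y'$ and $N^{-1/4}Y'$. Lemma~\ref{lem:E} yields
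\[
\norm{P_N\tilde K}_{L^\infty\A}+N^{1/2}\norm{P_N\tilde K}_{L^\infty L^3}\lesssim N^{-1/12}Y'.
\]
By Bernstein's inequality, $\Gamma_h[P_N\tilde K]\lesssim(N|h|)^{1/24}N^{-1/12}Y'$. Summation over $N\ge\mu$ gives $[\tilde K]\lesssim\mu^{-1/24}Y'$.

Fix $T_1$ so small that the term with $\rho$ in \eqref{Y2d} can be absorbed. For all large $\mu$ we then obtain $Y\le C_1\exp(-\mu T_1)$, and so
\[
\int_0^{T_1}\exp\big(2\mu(T_1-t)\big)\norm w_V^2\,dt\le C_1 .
\]
Letting $\mu\to\infty$ shows that $w=0$ on $(0,T_1)$. This contradicts the definition of $t_0$.\qed

\subsection{The difference estimate in 3D (Proof of Theorem~\ref{thm:3d})}\label{ss:3d}
Suppose $t_0<T$ and fix $T'\in(t_0,T)$. Theorem~\ref{thm:slope} and Proposition~\ref{pro:reg} apply to the second solution. For $t\le T'$ put
\begin{gather*}
I=\tfrac12(M_1w,w)+\tfrac12\norm U_\cH^2,\qquad D=a_1(w,w)+\gamma\norm{\nabla b}^2,\qquad Y(t)=\norm I_{L^\infty(0,t)}+\int_0^tD,\\
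Z(t)=\int_0^t\Lambda^{C_*}k\,\norm K_\A^2,\qquad k=1+\norm{u_2}_V^2+\norm{u_2}_s^2\norm{u_2}_{s^*}^2 .
\end{gather*}
Here $C_*$ is a fixed exponent, large enough to dominate the powers of $\Lambda$ below. Since $u_2\in L^3V\cap L^rL^s\cap L^{2s/3}L^{s^*}$ on $(0,T')$, we have $k\in L^{1+\sigma}(0,T')$ for some $\sigma>0$. So $Y$ and $Z$ are finite by \eqref{Lambda} and Proposition~\ref{pro:reg}. We shall prove that $Y\lesssim Z$ near $t_0$.

On $(0,t)$ the norms of $w$ in \eqref{ubounds} are bounded by multiples of $Y^{1/2}$, where $Y=Y(t)$. On $(-\infty,t]$, Lemma~\ref{lem:E} gives $\norm K_q\lesssim Y^{1/2}$ for $q<\infty$ and $\norm{\delta_hK}_3\lesssim|h|^{1/2}Y^{1/2}$. Interpolation with $L^{12}$ gives $\norm{\delta_hK}_4\lesssim|h|^{1/3}Y^{1/2}$. The same holds for $K_i$ without the factor $Y^{1/2}$. Since $M$ has polynomial growth, H\"older's inequality yields, uniformly on $(-\infty,t]$ and for every $q<\infty$,
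\begin{equation}\label{MB}
\norm{M_i}_q+|h|^{-1/3}\norm{\delta_hM_i}_3\lesssim1,\qquad\norm B_q+|h|^{-1/3}\norm{\delta_hB}_3\lesssim Y^{1/2}.
\end{equation}

The next lemma adapts the usual estimate for time increments \cite{CDEG,Gra} to the difference of two solutions.

\begin{lem}\label{lem:incr}
For $1\le p<2$ and $0<h<1$ we have $\norm{\delta_hw}_{L^p(-\infty,t-h;L^2)}\lesssim h^{3/11}(Y(t)+Z(t))^{1/2}$.
\end{lem}

\begin{proof}
Let $F=\mathcal F-a_1(w,\cdot)$. By Lemma~\ref{lem:forms} with $s=6$ and $i=3$,
\[
\norm F_{V^*}\lesssim\Lambda^C\sum_{j=1,2}\big((1+\norm{u_j}_3)\norm w_V+\norm{u_j}_V\norm w_3\big)+\Lambda^C\norm K_\A\norm{u_2}_V(1+\norm{u_2}_3)+mY^{1/2}.
\]
Hence $\norm F_{L^{6/5}(0,t;V^*)}\lesssim(Y+Z)^{1/2}$ by \eqref{ubounds}. Write
\[
\delta_h(M_1w+Bu_2)=M_1\delta_hw+\varrho,\qquad\varrho=\delta_hM_1\,w(\cdot+h)+\delta_hB\,u_2(\cdot+h)+B\,\delta_hu_2 .
\]
By \eqref{MB} and Proposition~\ref{pro:reg}, $\norm\varrho_{L^pL^2}\lesssim h^{1/3}Y^{1/2}$ for every $p<2$.

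Integrate \eqref{diff} over $(\tau,\tau+h)$ with the test function $\phi=S_\lambda\delta_hw(\tau)$. The inertia of the plate gives $\norm{\Pi_\lambda\delta_hb}^2\ge0$, and $\norm\xi_{D_2}\lesssim\lambda^{3/2}\norm{\delta_hw}_V$. Writing the damping as $-\gamma(b,\Delta\xi)$ and using \eqref{S}, we obtain
\[
\norm{\delta_hw}^2\lesssim\Lambda^C\Big[\norm\varrho^2+\lambda^{-2+2\eps}\norm{\delta_hw}_V^2+\norm{\delta_hw}_V\Big(\int_\tau^{\tau+h}\norm F_{V^*}+h\lambda^{3/2}Y^{1/2}\Big)\Big].
\]
By Young's inequality, the integral has $L^2(d\tau)$ norm at most $h^{2/3}\norm F_{L^{6/5}V^*}$. Choose $\lambda=h^{-2/7}$ and take the $L^{p/2}$ quasi-norm in $\tau$. By H\"older's inequality and \eqref{Lambda}, the right-hand side is $O(h^{4/7-\eps}(Y+Z))$. Finally $6/11<4/7$.
\end{proof}

We can now define the critical term. Let $\theta_0\in C_c^\infty(-1,T)$ equal one on $[0,T']$. For $\phi$ supported in $[0,T']\times\overline Q$ set
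\[
\skp{\partial_tu_2}\phi=\sum_N\int_\R(\partial_tP_N(\theta_0u_2),\phi),\qquad
\norm\phi_\sharp=\norm\phi_{L^pL^p}+\sup_{0<h<1}h^{-3/11}\norm{\delta_h\phi}_{L^pL^p}.
\]
By \eqref{H} and \eqref{bern}, the $N$-th term is bounded by a multiple of
\[
N^{\frac12-\alpha+\frac52(\frac1p-\frac12)}\min\big\{\norm\phi_{L^pL^p},\,N^{-3/11}\norm\phi_\sharp\big\}.
\]
We fix $\alpha$ so close to $1/4$, and $p<2$ so close to $2$, that the first exponent is less than $3/11$. Then for some $\vartheta\in(0,1)$
\begin{equation}\label{pair}
|\skp{\partial_tu_2}\phi|\lesssim\norm\phi_{L^pL^p}^\vartheta\norm\phi_\sharp^{1-\vartheta}.
\end{equation}
In particular, the pairing is continuous along sequences that are bounded in $\norm\cdot_\sharp$ and converge in $L^pL^p$. For products we use
\begin{equation}\label{prod}
\norm{\delta_h(G\phi)}_p\lesssim\norm{\delta_hG}_3\norm{\phi(\cdot+h)}_V+\norm G_q\norm{\delta_h\phi},\qquad\tfrac1q=\tfrac1p-\tfrac12 .
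\end{equation}
By \eqref{MB}, Lemma~\ref{lem:incr} and Proposition~\ref{pro:reg}, $\norm{\theta M_iu_j}_\sharp$ is finite for $\theta\in C_c^\infty(0,T')$. The bound is uniform if $u_j$ is mollified in time.

\begin{lem}\label{lem:rel}
Define
\[
\cR(\phi)=\skp{\partial_tu_2}{B\phi}+\int\fc_1(w,\phi,u_2)+(\fc_1-\fc_2)(u_2,\phi,u_2)+(a_1-a_2)(u_2,\phi)-(\ell_1-\ell_2)(\phi).
\]
For a.e.\ $t<T'$ we have $I(t)+\int_0^tD\le\sup_\theta|\cR(\theta w)|$. The supremum is over $\theta\in C_c^\infty(0,t)$ with $0\le\theta\le1$ and $\norm{\theta'}_{L^1}\le2$.
\end{lem}

\begin{proof}
Let a superscript $\rho$ denote convolution in time with an even mollifier of width $\rho$. Test \eqref{eq} for the first solution with $(\theta u_2^\rho)^\rho$, and for the second with $(\theta w^\rho)^\rho$. These functions are smooth in time with values in $W$, because $b_i^\rho=\partial_t\zeta_i^\rho$. The inertial and elastic terms of the plate add up to
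\[
-\int\theta'\big[(U_1^\rho,U_2^\rho)_\cH-\tfrac12\norm{U_2^\rho}_\cH^2\big],
\]
which converges as $\rho\to0$. In the second equation we write $\partial_t(M_2u_2)=M_2\partial_tu_2+\partial_tM_2u_2$ and apply \eqref{skew}. The remaining terms of the two equations then converge to
\begin{gather*}
-\int\theta'(M_1u_1,u_2)-\skp{\partial_tu_2}{\theta M_1u_1}+\int\theta\big[a_1(u_1,u_2)+\gamma(\nabla b_1,\nabla b_2)-\fc_1(u_1,u_1,u_2)-\ell_1(u_2)\big],\\
\skp{\partial_tu_2}{\theta M_2w}+\int\theta\big[a_2(u_2,w)+\gamma(\nabla b_2,\nabla b)+\fc_2(u_2,w,u_2)-\ell_2(w)\big].
\end{gather*}
For the pairings this follows from \eqref{pair}. For the other terms it follows from \eqref{Lambda}, \eqref{ubounds} and $u_2\in L^3V\cap L^rL^s$, with \eqref{tri} applied for $i=3$.

By the definition of $\cR$, the second line equals
\[
\skp{\partial_tu_2}{\theta M_1w}+\int\theta\big[a_1(u_2,w)+\gamma(\nabla b_2,\nabla b)+\fc_1(u_1,w,u_2)-\ell_1(w)\big]-\cR(\theta w).
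\]
In the sum of the two lines, the pairings and the convective terms reduce to
\[
-\skp{\partial_tu_2}{\theta M_1u_2}-\int\theta\,\fc_1(u_1,u_2,u_2)=\tfrac12\int\theta'(M_1u_2,u_2).
\]
This identity holds for $u_2^\rho$ by \eqref{skew} and the product rule, and passes to the limit as before. Let $\cE_1=\frac12(M_1u_1,u_1)+\frac12\norm{U_1}^2_\cH$ and $D_1=a_1(u_1,u_1)+\gamma\norm{\nabla b_1}^2$. We have shown that
\begin{equation}\label{relid}
-\int\theta'(\cE_1-I)+\int\theta\big(D_1-D-\ell_1(u_1)\big)=\cR(\theta w),
\end{equation}
where $\cE_1-I=(M_1u_1,u_2)+(U_1,U_2)_\cH-\frac12(M_1u_2,u_2)-\frac12\norm{U_2}^2_\cH$.

We claim that $\cE_1-I\to\cE_1(0)$ as $t\to0$, outside a null set. By Proposition~\ref{pro:reg}, $(u_2,U_2)$ tends to its initial value in $L^{5/2}\times\cH$. Also $M_1$ is continuous in $L^5$, and $\zeta_1$ is weakly continuous in $D_2$. The pair $(M_1u_1,b_1)$ is bounded in $L^{5/3}\times L^2$, and by Lemma~\ref{lem:eq} it attains its initial value when tested with $S_\lambda u_0$. Since $S_\lambda u_0\to u_0$ in $V$, the claim follows. Now let $\theta\to1_{(0,t)}$ in \eqref{relid} and subtract the result from \eqref{energy}.
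\end{proof}

We estimate $\cR(\theta w)$ for $\theta$ as in Lemma~\ref{lem:rel}. Recall that $w=0$ before $t_0$. We write $o(1)$ for a multiple of a positive power of $t-t_0$.

By \eqref{MB} and \eqref{ubounds}, $\norm{Bw}_{L^m(0,t;L^p)}\lesssim Y$ for every $m<\infty$. Hence $\norm{\theta Bw}_{L^pL^p}\le o(1)Y$. Since $\norm{\delta_h\theta}_{L^2}\lesssim h^{1/2}$, Lemma~\ref{lem:incr} and \eqref{prod} give $\norm{\theta Bw}_\sharp\lesssim Y+Z$. So by \eqref{pair},
\[
|\skp{\partial_tu_2}{\theta Bw}|\le o(1)(Y+Z).
\]
Because the inequality in \eqref{serrin} is strict, H\"older's inequality and \eqref{ubounds} give
\[
\int_0^t|\fc_1(w,w,u_2)|+|(\ell_1-\ell_2)(w)|\lesssim\int_{t_0}^t\Lambda^C\norm{u_2}_s\norm w_V\norm w_{s^*}+mY^{1/2}\norm w_3\le o(1)Y .
\]
The two remaining terms are bounded by a multiple of
\[
\int_0^t\Lambda^C\norm K_\A\,k^{1/2}\big(D^{1/2}+\norm{u_2}_s\norm w_{s^*}\big)\lesssim Z^{1/2}Y^{1/2}.
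\]
Lemma~\ref{lem:rel} therefore shows that $Y(t)\lesssim Z(t)$ for $t$ close to $t_0$.

Finally let $n=\norm\zeta_{\widetilde H^{2+\sigma_0}}$, which is integrable by Lemma~\ref{lem:plate}. The function $x\mapsto x\log(2+n^2/x)$ is increasing, and $\norm\zeta^2_{H^2}\lesssim Y\lesssim Z$. Lemma~\ref{lem:E} and \eqref{BG} give
\[
Z'=\Lambda^{C_*}k\,\norm K_\A^2\lesssim\Lambda^{C_*}k\log(2+n)\;Z\log(2+1/Z)
\]
near $t_0$. The coefficient is integrable, since $k\in L^{1+\sigma}$ while $\Lambda$ and $\log(2+n)$ lie in every $L^q$ with $q<\infty$. As $Z(t_0)=0$, Osgood's lemma shows that $Z$, and hence $Y$, vanishes on an interval beyond $t_0$. This contradicts the definition of $t_0$ and proves Theorem~\ref{thm:3d}.\qed

\end{document}
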